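# POTAPOV'S FUNDAMENTAL MATRIX INEQUALITY AND ANALYTIC CAPACITY

Claude

*Autonomous unpublished manuscript*

Katsnelson, Kheifets and Yuditskii proved that every solution of Potapov's Fundamental Matrix Inequality solves the Abstract Interpolation Problem if the spectrum of the underlying operator is discrete off the unit circle and certain resolvent functions are holomorphic. Here the holomorphy assumptions are removed and the admissible spectral sets are determined: they are exactly the sets of zero analytic capacity. For matrix-valued functions, a necessary and sufficient condition for the equivalence of the inequality and the problem is found for each individual set of data.

## 1. THE PROBLEM, THE INEQUALITY AND EXAMPLES

Throughout, $L$ and $L'$ are separable Hilbert spaces, $\mathbb D$ is the open unit disc and $\mathbb T$ is its boundary. The class $B(L,L')$ consists of the holomorphic functions in $\mathbb D$ whose values are contractions from $L$ to $L'$.

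We work in the setting of [1]. The *data* are a complex linear space $X$ without topology, a nonnegative sesquilinear form $D$ on $X$, and linear maps $T:X\to X$, $E:X\to L$, $M:X\to L'$ such that
$$D(x,y)-D(Tx,Ty)=\langle Ex,Ey\rangle-\langle Mx,My\rangle .\tag{FI}$$
A function $s\in B(L,L')$ satisfies the *Fundamental Matrix Inequality* at $\zeta\in\mathbb D$ if, for all $x\in X$ and $\ell'\in L'$,
$$|\langle (s(\zeta)E-M)x,\ell'\rangle|^2\le D\big((\zeta-T)x,(\zeta-T)x\big)\,\frac{\|\ell'\|^2-\|s(\zeta)^*\ell'\|^2}{1-|\zeta|^2}.\tag{FMI}$$
This is one of the two equivalent forms in [1, Proposition 4]. A *solution of the FMI* satisfies it at every point of $\mathbb D$.

Put $W_s=\begin{bmatrix}I&s\\ s^*&I\end{bmatrix}$ on $\mathbb T$. Let $K_s$ be the space of those $f=f_+\oplus f_-\in H^2_+(L')\oplus H^2_-(L)$ that lie in $W_s^{1/2}L^2$, with the range norm. The function $s$ solves the *Abstract Interpolation Problem* (AIP) if there is a linear map $F:X\to K_s$ with
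$$\|Fx\|^2\le D(x,x),\qquad FTx=tFx-W_s\,(-Mx\oplus Ex)\quad\text{a.e. on }\mathbb T .$$
Continuing the last relation into the disc gives
$$(F(\zeta-T)x)_+(\zeta)=(s(\zeta)E-M)x,\qquad (F(I-\bar\zeta T)x)_-(\zeta)=\bar\zeta(E-s(\zeta)^*M)x .\tag{1}$$

Every solution of the AIP is a solution of the FMI [1, Proposition 6]. Theorem 1 of [1] is the converse, under two hypotheses: the spectrum of $T$ off $\mathbb T$ consists of isolated points, and the functions obtained by applying $E$, $M$ and $D$ to the resolvent of $T$ are holomorphic.

The transformation behind that theorem is analysed in [2], and a parallel operator scheme is developed in [3]. The framework was extended to pairs of operators in [4]. In the recent account [5] the resolvent formulas for $F$ still rest on a discrete exceptional set. In [6] the emphasis moves from the FMI to a stronger condition, the positivity of a kernel in two variables. We know of no earlier result that determines how far the converse extends. Theorems 1 and 2 below settle this in terms of the spectrum, and Theorem 3 settles it for all matrix-valued data.

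EXAMPLE 1 (Interpolation at an operator argument). Let $X$ be a Hilbert space, let $D,T,E,M$ be bounded, and let the spectrum of $T$ lie in $\mathbb D$. Suppose that $s=\sum s_j\zeta^j$ solves the AIP. By (1), the function $(s(\zeta)E-M)(\zeta-T)^{-1}x$ coincides near $\mathbb T$ with $(Fx)_+$. Its integral over a circle close to $\mathbb T$ therefore vanishes, and
$$\sum_{j\ge0}s_jET^j=M .\tag{2}$$
We shall see that whether the FMI forces (2) depends on the size of the spectrum.

EXAMPLE 2 (The converse can fail for scalar functions). Let $X=\mathbb C[z]$ and $L=L'=\mathbb C$, and put
$$Tx=zx,\qquad Ex=x(0),\qquad M=0,\qquad D(x,x)=\|x\|_{H^2}^2+|x(0)|^2 .$$
We check in Section 2 that the FMI reads $2|s(\zeta)|^2\le1+|\zeta|^2$, while the solutions of the AIP are the functions $(\varepsilon_1+\zeta\varepsilon_2)/\sqrt2$ with holomorphic $\varepsilon_1,\varepsilon_2$ satisfying $|\varepsilon_1|^2+|\varepsilon_2|^2\le1$. A solution of the AIP with $s(0)=1/\sqrt2$ is thus constant. Hence $(1+\zeta^2/3)/\sqrt2$ solves the FMI but not the AIP.

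## 2. THE FUNDAMENTAL MATRIX INEQUALITY AT A SINGLE POINT

Let $K$ be the Hilbert space obtained from $(X,D)$ by factorization and completion, and let $[x]$ be the class of $x$. By (FI), the formula
$$V([Tx]\oplus Ex)=[x]\oplus Mx$$
defines an isometry from a closed subspace $D_V\subset K\oplus L$ onto a closed subspace $\Delta_V\subset K\oplus L'$. Denote their orthogonal complements by $\mathcal M$ and $\mathcal N$, and let $V_0$ be $V$ extended by zero on $\mathcal M$.

Summands are identified with subspaces of the direct sums, and $P_H$ is the orthogonal projection onto $H$. Define $P:K\oplus L'\to K\oplus L$ by $P(k\oplus\ell')=k\oplus0$. Define also $T_1,T_2:D_V\to K$ by
$$T_1d=P_Kd,\qquad T_2d=P_KVd .$$
For $d=[Tx]\oplus Ex$ we have $T_1d=[Tx]$ and $T_2d=[x]$.

The contractions from $K\oplus L$ to $K\oplus L'$ that extend $V$ are the operators $U_e=V_0+eP_{\mathcal M}$, where $e:\mathcal M\to\mathcal N$ is a contraction. Put
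$$\Omega(\zeta,e)=U_e(I-\zeta PU_e)^{-1},\qquad \Phi(\zeta,e)=P_{L'}\Omega(\zeta,e)|_L .$$
With $R(\zeta)=(I-\zeta PV_0)^{-1}$, the resolvent identity gives
$$\Phi(\zeta,e)=s_0(\zeta)+a(\zeta)\,e\,(I-c(\zeta)e)^{-1}b(\zeta),\tag{3}$$
where
$$s_0=P_{L'}V_0R|_L,\quad a=P_{L'}(I+\zeta V_0RP)|_{\mathcal N},\quad b=P_{\mathcal M}R|_L,\quad c=\zeta P_{\mathcal M}RP|_{\mathcal N}.$$
These are the blocks of the Arov–Grossman scattering matrix of $V$ [7], which is contractive in $\mathbb D$. Since $c(0)=0$, we have $\|c(\zeta)\|\le|\zeta|$.

The first proposition is quoted from [1, Section 3]; see also [4] and [5, Section 4].

PROPOSITION 1. *The solutions of the AIP are exactly the functions $\Phi(\zeta,\varepsilon(\zeta))$ with $\varepsilon\in B(\mathcal M,\mathcal N)$.*

The second is a version of the familiar description of Weyl balls.

PROPOSITION 2. *A function $s\in B(L,L')$ satisfies the FMI at $\zeta$ if and only if $s(\zeta)=\Phi(\zeta,e)$ for some contraction $e:\mathcal M\to\mathcal N$.*

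PROOF. The FMI at $\zeta$ holds if and only if there is a bounded $\Gamma:K\to L'$ with
$$\Gamma[(\zeta-T)x]=(s(\zeta)E-M)x,\qquad (1-|\zeta|^2)\Gamma\Gamma^*\le I-s(\zeta)s(\zeta)^* .$$
Indeed, given the FMI, define $\Gamma$ by the first equality and set it equal to zero on the orthogonal complement of the vectors $[(\zeta-T)x]$. The converse is the Schwarz inequality.

In terms of the rows $Y=[\Gamma,\ s(\zeta)]$ and $Q=[\zeta\Gamma,\ I]$, the two conditions read
$$Y|_{D_V}=QV,\qquad YY^*\le QQ^* .$$
They hold if $Y=QU_e$. Conversely, they imply $YP_{D_V}Y^*=QP_{\Delta_V}Q^*$, and so $YP_{\mathcal M}Y^*\le QP_{\mathcal N}Q^*$. Douglas' lemma [8] then gives a contraction $e$ with $Y|_{\mathcal M}=Qe$, that is, $Y=QU_e$. Finally, $Q=P_{L'}+\zeta YP$, so $Y=QU_e$ is equivalent to $Y=P_{L'}\Omega(\zeta,e)$. ∎

In Example 2 we have $\mathcal N=L'$, and $\mathcal M$ has the orthonormal basis $m_1=(-z\oplus1)/\sqrt2$, $m_2=(1\oplus0)/\sqrt2$. Since $V_0(0\oplus1)=m_2/\sqrt2$ and $V_0m_2=0$, we get
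$$s_0=0,\qquad a=1,\qquad c=0,\qquad b=(m_1+\zeta m_2)/\sqrt2 .$$
The claims made there now follow from Propositions 1 and 2.

The FMI thus provides a parameter $e(\zeta)$ at each point, with no regularity in $\zeta$. The question is whether it can be chosen holomorphic. We shall work with the set $\mathcal W(\zeta)$ of all operators $\Omega(\zeta,e)$.

PROPOSITION 3. *A bounded operator $\Omega:K\oplus L\to K\oplus L'$ belongs to $\mathcal W(\zeta)$ if and only if*
$$\|\Omega u\|\le\|u+\zeta P\Omega u\|\qquad(u\in K\oplus L),\tag{4}$$
$$\Omega\big((T_1-\zeta T_2)d\oplus P_Ld\big)=Vd\qquad(d\in D_V).\tag{5}$$
*In this case $\|\Omega\|\le(1-|\zeta|)^{-1}$, the corresponding extension is $U_e=\Omega(I+\zeta P\Omega)^{-1}$, and*
$$\big\langle\Omega u,\ (T_2-\bar\zeta T_1)d\oplus P_{L'}Vd\big\rangle=\langle u,d\rangle .\tag{6}$$
*If a net $\zeta_\alpha$ tends to $\zeta\in\mathbb D$ and $\Omega_\alpha\in\mathcal W(\zeta_\alpha)$ tends weakly to $\Omega$, then $\Omega\in\mathcal W(\zeta)$.*

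PROOF. Let $\Omega=\Omega(\zeta,e)$ and write $u=w-\zeta PU_ew$, so that $\Omega u=U_ew$. Then (4) says that $\|U_ew\|\le\|w\|$, (5) is the case $w=d$, and (6) follows from $U_e^*Vd=d$.

Conversely, assume (4) and (5). For $0\le t\le1$ put $y=u+t\zeta P\Omega u$. By (4), $\|\Omega u\|\le\|y\|+|\zeta|\,\|\Omega u\|$. Hence both $\|\Omega u\|$ and $\|u\|$ are at most $\|y\|/(1-|\zeta|)$. The case $t=0$ gives the bound for $\Omega$.

The operators $I+t\zeta P\Omega$ are uniformly bounded below, so by continuity in $t$ they are all invertible. The operator $U=\Omega(I+\zeta P\Omega)^{-1}$ is a contraction by (4), extends $V$ by (5), and satisfies $U(I-\zeta PU)^{-1}=\Omega$.

For the last assertion, the net $\Omega_\alpha$ is eventually bounded, so (5) passes to the limit. So does (4), by weak lower semicontinuity of the norm, once it is written as
$$(1-|\zeta|^2)\|\Omega u\|^2+|\zeta|^2\|P_{L'}\Omega u\|^2\le\|u\|^2+2\operatorname{Re}\langle\zeta P\Omega u,u\rangle .\qquad∎$$

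## 3. SPECTRA OF ZERO ANALYTIC CAPACITY

Call a set $\Sigma\subset\mathbb C$ *null* if its analytic capacity is zero. This means that, for every compact $S\subset\Sigma$, all bounded holomorphic functions on $\mathbb C\setminus S$ are constant. The set $\Sigma$ need not be closed.

We use the following standard facts; see [9]. A null compact set has zero area. The union of two disjoint null compact sets is null. The map $z\mapsto1/z$ preserves null compact subsets of $\mathbb C\setminus\{0\}$. Every set of zero length is null, and so are some sets of positive length.

Besicovitch [10] proved that a bounded function which is complex differentiable outside a set of zero length agrees there with a holomorphic function. We need a version for null sets. The proof uses Vitushkin's localization operator [11].

PROPOSITION 4. *Let $u$ be a bounded function in an open disc $O$, having a complex derivative almost everywhere. Let $G_1,G_2,\dots$ be relatively closed subsets of $O$ such that $O\setminus\bigcup G_N$ is null and*
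$$|u(\zeta)-u(\lambda)|\le C_N|\zeta-\lambda|\qquad(\lambda\in G_N,\ \zeta\in O).$$
*Then $u$ coincides almost everywhere with a function holomorphic in $O$.*

PROOF. The function $u$ is continuous almost everywhere, hence measurable. For $\psi\in C_c^\infty(O)$ put
$$\Lambda_\psi u(z)=\psi(z)u(z)+\frac1\pi\iint\frac{u(w)\,\bar\partial\psi(w)}{w-z}\,dA(w),\qquad z\in\mathbb C .$$
This function is bounded, is holomorphic off $\operatorname{supp}\psi$, and vanishes at infinity. By the Cauchy–Green formula, $\Lambda_\psi p=0$ for every polynomial $p(z)$.

We claim that, given $\psi$, $N$ and $\eta>0$, there is $\psi'\in C_c^\infty(O)$ with
$$\operatorname{supp}\psi'\subset\operatorname{supp}\psi\setminus G_N,\qquad \sup_{\mathbb C}|\Lambda_\psi u-\Lambda_{\psi'}u|\le\eta .\tag{7}$$

For small $\delta>0$, let $O_j$ be the closed discs of radius $\delta$ centred at the points of $\delta(\mathbb Z+i\mathbb Z)$. Take a smooth partition of unity $\chi_j\ge0$ with $\operatorname{supp}\chi_j\subset O_j$ and $|\nabla\chi_j|\le C/\delta$. Let $J$ be the set of those $j$ for which $O_j$ meets both $G_N$ and $\operatorname{supp}\psi$. The function $\psi'=\psi\sum_{j\notin J}\chi_j$ has the required support.

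For $j\in J$ put
$$\omega_j=\delta^{-1}\inf_{\deg p\le1}\ \sup_{O_j}|u-p|,\qquad\text{and let}\qquad \omega^\delta=\sum_{j\in J}\omega_j1_{O_j}.$$
We have $\omega_j\le2C_N$, and the discs have bounded overlap, so the functions $\omega^\delta$ are uniformly bounded. As $\delta\to0$ they tend to zero at every point where $u$ has a complex derivative. Therefore $\|\omega^\delta\|_{L^3(O)}\to0$.

Replace $u$ by $u-p$ in $\Lambda_{\psi\chi_j}u$, and note that $\iint_{O_j}|w-z|^{-1}dA(w)\ge\pi\delta/2$ for $z\in O_j$. This gives
$$|\Lambda_{\psi\chi_j}u(z)|\le C\omega_j\iint_{O_j}\frac{dA(w)}{|w-z|}\qquad(z\in\mathbb C),$$
with $C$ depending only on $\psi$. Summing over $J$ and applying Hölder's inequality, we get
$$\sup_{\mathbb C}|\Lambda_\psi u-\Lambda_{\psi'}u|\le C'\|\omega^\delta\|_{L^3(O)},$$
which proves (7).

Now fix $\psi_0\in C_c^\infty(O)$ and $\eta>0$. Obtain $\psi_N$ from $\psi_{N-1}$ by (7), with error $2^{-N}\eta$. The functions $\Lambda_{\psi_N}u$ converge uniformly to a bounded function $h$. It vanishes at infinity and is holomorphic off the compact set $S=\bigcap\operatorname{supp}\psi_N$.

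The set $S$ misses every $G_N$, so it is null, and $h=0$ off $S$. Thus $|\Lambda_{\psi_0}u|\le\eta$ off $\operatorname{supp}\psi_0$. Since $\eta$ is arbitrary, $\Lambda_{\psi_0}u$ vanishes near infinity, and its coefficient at $1/z$ gives $\iint u\,\bar\partial\psi_0\,dA=0$. Weyl's lemma finishes the proof. ∎

The next proposition replaces the holomorphy hypotheses of [1]. The idea of deriving differentiability from weak compactness goes back to Johnson and Williams [12].

PROPOSITION 5. *Let $H$ be a Hilbert space and let $Y_1,Y_2:H\to K$ be bounded. Suppose that the vectors $k$ for which the set*
$$\{\zeta\in\mathbb D:\ k\notin(Y_1-\zeta Y_2)H\}$$
*is null span a dense subspace of $K$. Let $g:\mathbb D\to K^*$ be a locally bounded function such that*
$$f(\zeta)d=g(\zeta)(Y_1-\zeta Y_2)d$$
*is holomorphic for every $d\in H$. Then, for every $k\in K$, the function $g(\zeta)k$ coincides almost everywhere with a holomorphic function.*

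PROOF. The vectors $k$ with the asserted property form a linear space. It is closed, because $g$ is locally bounded. We may therefore assume that the set in the statement is null for our vector $k$.

Put $u(\zeta)=g(\zeta)k$. If $k=(Y_1-\lambda Y_2)d$, then
$$u(\zeta)-u(\lambda)=f(\zeta)d-f(\lambda)d+(\zeta-\lambda)\,g(\zeta)Y_2d .\tag{8}$$
The same identity shows that $g(\cdot)k'$ is continuous at $\lambda$ for every $k'$ in the range of $Y_1-\lambda Y_2$. By local boundedness this extends to the closure of the range. Consequently, (8) shows that $u$ has a complex derivative at $\lambda$ whenever $d$ can be chosen with $Y_2d$ in that closure.

Let $G_N$ be the set of those $\lambda\in\mathbb D$ for which $k=(Y_1-\lambda Y_2)d$ has a solution with $\|d\|\le N$. By (8) and the Cauchy estimates for $f$, the Lipschitz condition of Proposition 4 holds in each disc $|\zeta|<r<1$.

Suppose that $\lambda_j\in G_N$, $\lambda_j\ne\lambda$ and $\lambda_j\to\lambda\in\mathbb D$. After passing to a subsequence, the corresponding solutions $d_j$ converge weakly to some $d$. Then $\|d\|\le N$ and $k=(Y_1-\lambda Y_2)d$, so $G_N$ is relatively closed. Moreover,
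$$(Y_1-\lambda Y_2)(d_j-d)=(\lambda_j-\lambda)Y_2d_j .$$
Each $Y_2d_j$ thus lies in the range of $Y_1-\lambda Y_2$, and the weak limit $Y_2d$ lies in its closure. Hence $u$ has a complex derivative at every nonisolated point of $G_N$.

The isolated points of the sets $G_N$ form a countable set. The set $\mathbb D\setminus\bigcup G_N$ is Borel and null, so it has zero area. Proposition 4 now applies in every disc $|\zeta|<r<1$. ∎

For $k\in K$ define the *local spectra*
$$\sigma_+(k)=\{\zeta\in\mathbb D: k\notin(T_1-\zeta T_2)D_V\},\qquad \sigma_-(k)=\{\zeta\in\mathbb D: k\notin(T_2-\zeta T_1)D_V\}.$$
If $x\in(\zeta-T)X$, then $\zeta\notin\sigma_+([x])$. If $x\in(I-\zeta T)X$, then $\zeta\notin\sigma_-([x])$.

THEOREM 1. *Suppose that the vectors $k$ with null $\sigma_+(k)$ span a dense subspace of $K$, and that so do the vectors with null $\sigma_-(k)$. Then every solution of the FMI is a solution of the AIP.*

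PROOF. Let $s$ solve the FMI. By Proposition 2 there is a function $\Omega(\zeta)\in\mathcal W(\zeta)$ with $P_{L'}\Omega(\zeta)|_L=s(\zeta)$. It is locally bounded by Proposition 3.

We first describe a way to *regularize* such a function. For each $\zeta$, fix an ultrafilter on $\mathbb D$ containing all neighbourhoods of $\zeta$ and all sets of full area. Replace $\Omega(\zeta)$ by the weak limit of $\Omega$ along this ultrafilter. By Proposition 3 the new value lies in $\mathcal W(\zeta)$. If a coefficient $\langle\Omega(\zeta)u,v\rangle$ was equal almost everywhere to a holomorphic function, it now equals that function everywhere. In particular, the block $s$ is unchanged.

Fix $\ell\in L$ and put $g(\zeta)k=\langle k,\Omega(\bar\zeta)\ell\rangle$ for $k\in K$. By (6),
$$g(\zeta)(T_2-\zeta T_1)d=\langle d,\ell\rangle-\langle P_{L'}Vd,\ s(\bar\zeta)\ell\rangle ,$$
which is holomorphic in $\zeta$. Proposition 5 and the hypothesis on $\sigma_-$ show that each function $\langle\Omega(\zeta)\ell,k\rangle=\overline{g(\bar\zeta)k}$ is almost everywhere equal to a holomorphic function. After regularization, $\Omega(\zeta)|_L$ is therefore holomorphic.

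Next fix $v\in K\oplus L'$ and put $g(\zeta)k=\langle\Omega(\zeta)k,v\rangle$. By (5),
$$g(\zeta)(T_1-\zeta T_2)d=\langle Vd-\Omega(\zeta)P_Ld,\ v\rangle ,$$
which is holomorphic by the previous step. Apply Proposition 5 with the hypothesis on $\sigma_+$, and regularize again. All coefficients of $\Omega$ are now holomorphic, so $\Omega$ is holomorphic.

By Proposition 3, $\Omega(\zeta)(I+\zeta P\Omega(\zeta))^{-1}=U_{\varepsilon(\zeta)}$ with $\varepsilon\in B(\mathcal M,\mathcal N)$, and $s(\zeta)=\Phi(\zeta,\varepsilon(\zeta))$. By Proposition 1, $s$ solves the AIP. ∎

COROLLARY. *If the set*
$$\Sigma(T)=\{\lambda\in\mathbb C\setminus\mathbb T:\ (\lambda-T)X\ne X\}$$
*is null, then the FMI and the AIP have the same solutions.*

Indeed, $\sigma_+([x])\subset\Sigma(T)$ and $\sigma_-([x])\subset\{1/\lambda:\lambda\in\Sigma(T),\ |\lambda|>1\}$ for every $x$. Where the resolvents exist, (1) gives
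$$(Fx)_+(\zeta)=(s(\zeta)E-M)(\zeta-T)^{-1}x,\qquad (Fx)_-(\zeta)=\bar\zeta(E-s(\zeta)^*M)(I-\bar\zeta T)^{-1}x .$$
A set of isolated points is countable, so the corollary contains Theorem 1 of [1]. It needs neither the holomorphy hypotheses nor the injectivity of $\lambda-T$, and $\Sigma(T)$ may be uncountable or dense.

REMARK. Propositions 1–3 and the proof of Theorem 1 use only the isometry $V$. They hold equally for the data of [4], [5], in which $T$ and $I$ are replaced by two arbitrary operators.

The next theorem shows that no larger class of sets can be allowed in the corollary. Its proof uses a bounded solution of $(\zeta-Z)\phi_\zeta=\phi$ defined for all $\zeta$. Such solutions were found by Putnam [13] for adjoints of hyponormal operators; here we need them with a prescribed spectrum.

THEOREM 2. *Suppose that $\Sigma\subset\mathbb C\setminus\mathbb T$ is not null. Then there are data for which $s=0$ solves the FMI but not the AIP, and the spectrum of $T$ is contained in $\Sigma$. Moreover, $X$ is a separable Hilbert space, $D,T,E,M$ are bounded, and one of the spaces $L,L'$ is one-dimensional.*

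PROOF. The set $\Sigma$ contains a compact set $S$ that is not null and lies either inside or outside $\mathbb T$.

Assume first that $S\subset\mathbb D$. Choose a holomorphic function $\phi\not\equiv0$ on $\mathbb C\setminus S$ with $|\phi|\le1$ and $\phi(\infty)=0$. Let $\mathcal H$ be the Hilbert space of holomorphic functions on $\mathbb C\setminus S$ that vanish at infinity and satisfy
$$\|f\|^2=\iint_{\{|z|<2\}\setminus S}|f(z)|^2\operatorname{dist}(z,S)^2\,dA(z)<\infty .$$
The functional $\beta(f)=\lim_{z\to\infty}zf(z)$ is bounded, being an integral over $|z|=3/2$. Hence $Zf=zf-\beta(f)$ is a bounded operator on $\mathcal H$.

For $\zeta\notin S$ and $f\in\mathcal H$, the function
$$f_\zeta(z)=\frac{f(z)-f(\zeta)}{\zeta-z}$$
belongs to $\mathcal H$ and has $\beta(f_\zeta)=f(\zeta)$. Therefore $(\zeta-Z)f_\zeta=f$. If $(\zeta-Z)f=0$, evaluation at $\zeta$ gives $\beta(f)=0$, and then $f=0$. So the spectrum of $Z$ lies in $S$.

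Set $\phi(\zeta)=0$ for $\zeta\in S$, and define $\phi_\zeta$ by the same formula for every $\zeta\in\mathbb D$. Then
$$|\phi_\zeta(z)|\operatorname{dist}(z,S)\le2 .$$
This is immediate if $|\zeta-z|\ge\operatorname{dist}(z,S)$. Otherwise it is the Schwarz lemma in the disc with centre $z$ and radius $\operatorname{dist}(z,S)$. Consequently,
$$(\zeta-Z)\phi_\zeta=\phi,\qquad\|\phi_\zeta\|\le4\sqrt\pi<8\qquad(\zeta\in\mathbb D).\tag{9}$$

Let $X=\mathcal H^*$ and let $T$ be the transpose of $Z$; its spectrum lies in $S$. Put $L'=\mathbb C$, $L=X\oplus\mathbb C$ and
$$Mx=\tfrac18\,x(\phi),\qquad Ex=x\oplus Mx,\qquad D(x,y)=\sum_{j\ge0}\langle T^jx,T^jy\rangle .$$
The series converges because the spectral radius of $T$ is less than one. Both sides of (FI) equal $\langle x,y\rangle$. By (9),
$$|Mx|^2=\tfrac1{64}\big|((\zeta-T)x)(\phi_\zeta)\big|^2\le\|(\zeta-T)x\|^2\le D\big((\zeta-T)x,(\zeta-T)x\big).$$
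Thus $s=0$ solves the FMI. It does not solve the AIP, since (2) would give $M=0$.

If $S$ lies outside $\mathbb T$, carry out this construction for $\{1/\lambda:\lambda\in S\}$. The resulting $T$ is invertible. Pass to the data $(X,D,T^{-1},MT^{-1},ET^{-1})$, with $L$ and $L'$ interchanged. They satisfy (FI) and generate the isometry $V^{-1}$, whose function (3) takes the value $\Phi(\bar\zeta,e)^*$ at $(\zeta,e^*)$. By Propositions 1 and 2, the zero function again solves the FMI but not the AIP. ∎

REMARK. In [6, Section 3.1] the equivalence of the FMI with the interpolation condition is stated for output-stable pairs, with a reference for the proof in finite-dimensional spaces. The data just constructed for $S\subset\mathbb D$ are output stable. So that statement needs an additional hypothesis in infinite dimensions.

## 4. THE MATRIX-VALUED PROBLEM

From now on $L$ and $L'$ are finite-dimensional, while $X$ and $T$ are arbitrary.

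Let $K_0$ be the largest closed subspace of $K$ that is invariant under both $V_0$ and $V_0^*$. This is the part of the data that is decoupled from $L$ and $L'$. For instance, adjoining an orthogonal summand on which $T$ is isometric and $E=M=0$ enlarges $K_0$ but changes none of the solutions.

THEOREM 3. *Let $\dim L<\infty$ and $\dim L'<\infty$. The FMI and the AIP have the same solutions if and only if at least one of the following conditions holds:*

(a) *the AIP has only one solution;*

(b) *for some $\zeta\in\mathbb D$, every vector of $K$ that is orthogonal to all $[(\zeta-T)x]$, $x\in X$, belongs to $K_0$.*

*In particular, the solutions coincide as soon as the vectors $[(\zeta-T)x]$ are dense in $K$ for a single point $\zeta\in\mathbb D$.*

We first express (b) through the coefficients in (3). Let $\mathcal M_1\subset\mathcal M$ be the closed span of the ranges of all $b(\zeta)$ and $c(\zeta)$.

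PROPOSITION 6. *The operator $a(0)$ is injective. Condition* (b) *holds at $\zeta$ if and only if $b(\zeta)L=\mathcal M_1$.*

PROOF. The vectors $[x]$ are dense in $K$, so $\mathcal N\cap K=\{0\}$. This says that $a(0)=P_{L'}|_{\mathcal N}$ is injective.

For $m\in\mathcal M$ we have
$$b(\zeta)^*m=P_LR(\zeta)^*m,\qquad c(\zeta)^*m=\bar\zeta P_{\mathcal N}P^*R(\zeta)^*m .$$
A vector of $K\oplus L$ lies in $R(\zeta)^*\mathcal M$ exactly when it is orthogonal to all $d-\zeta PVd$, $d\in D_V$. Hence $R(\zeta)^*$ maps $\ker b(\zeta)^*$ onto the orthogonal complement in $K$ of the vectors $[(\zeta-T)x]$. It also maps $K_0$ onto itself. So (b) holds at $\zeta$ if and only if $\ker b(\zeta)^*\subset K_0$. It remains to show that
$$\mathcal M\cap K_0=\mathcal M\ominus\mathcal M_1 .$$

Let $m\in\mathcal M\cap K_0$. Then $R(\zeta)^*m\in K_0$ for all $\zeta$. The projection $P_{\mathcal N}=I-V_0V_0^*$ maps $K_0$ into $\mathcal N\cap K=\{0\}$. Thus $b^*m$ and $c^*m$ vanish identically, and $m\perp\mathcal M_1$.

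Conversely, let $m\in\mathcal M\ominus\mathcal M_1$. Expanding $b^*m$ and $c^*m$ in powers of $\bar\zeta$, we see that the vectors $k_j=(V_0^*P^*)^jm$ lie in $K$ and are orthogonal to $\mathcal N$. Therefore
$$V_0^*k_j=k_{j+1},\qquad V_0k_{j+1}=k_j,\qquad V_0k_0=0 .$$
Their closed span is contained in $K_0$, and so $m=k_0\in K_0$. ∎

PROOF OF THEOREM 3. By Proposition 6, $\mathcal N$ is finite-dimensional. Let $r$ be the maximal rank of $b(\zeta)$. Let $O$ be the set of points where $b(\zeta)$ has rank $r$ and $a(\zeta)$ is injective. The complement of $O$ in $\mathbb D$ is discrete, since it lies in the zero set of a product of two nonzero holomorphic minors.

*Sufficiency.* Under (a), Proposition 1 with constant parameters gives $\Phi(\zeta,e)=s_0(\zeta)$ for all $e$. By Proposition 2, $s_0$ is then the only solution of the FMI.

Under (b), we have $b(\zeta)L=\mathcal M_1$ throughout $O$. Write a solution of the FMI as $s(\zeta)=\Phi(\zeta,e(\zeta))$. By (3) we may assume that $e(\zeta)$ vanishes on $\mathcal M\ominus\mathcal M_1$.

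The function $w=e(I-ce)^{-1}b$ satisfies $aw=s-s_0$, so it is holomorphic in $O$. The function $y=b+cw=(I-ce)^{-1}b$ is then holomorphic in $O$, and it maps $L$ onto $\mathcal M_1$. Since $w=ey$, the function $e$ is holomorphic in $O$. Being contractive, it extends from $O$ to some $\varepsilon\in B(\mathcal M,\mathcal N)$. By continuity $s(\zeta)=\Phi(\zeta,\varepsilon(\zeta))$ in $\mathbb D$, so $s$ solves the AIP.

*Necessity.* Suppose that (a) and (b) both fail. Then $\mathcal N\ne\{0\}$, $r\ge1$, and $b(\zeta)L\ne\mathcal M_1$ for every $\zeta$. We construct a solution of the FMI that does not solve the AIP.

Fix $\zeta_0\in O$. We claim that there are unit vectors $n\in\mathcal N$, $m\in\mathcal M$ and a point $\zeta_1\in O$ with
$$m-c(\zeta_0)n\in b(\zeta_0)L,\qquad m-c(\zeta_1)n\notin b(\zeta_1)L .\tag{10}$$
For a unit vector $n$ we have $\|c(\zeta_0)n\|<1$. So the unit vectors of the affine space $c(\zeta_0)n+b(\zeta_0)L$ form a sphere of positive radius, whose affine hull is that whole space. If the claim were false, we would have
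$$c(\zeta_0)n+b(\zeta_0)L\subset c(\zeta)n+b(\zeta)L$$
for all unit vectors $n$ and all $\zeta\in O$. Comparing dimensions, we find that the ranges of $b(\zeta)$ and of $c(\zeta)-c(\zeta_0)$ lie in $b(\zeta_0)L$. By continuity this holds in all of $\mathbb D$. Since $c(0)=0$, it follows that $\mathcal M_1=b(\zeta_0)L$, a contradiction. This proves (10).

Choose $\ell_1,\dots,\ell_r\in L$ such that the vectors $b(\zeta_1)\ell_j$ are independent. Choose $\xi_0,\dots,\xi_r\in\mathcal M^*$ biorthogonal to $m-c(\zeta_1)n,\ b(\zeta_1)\ell_1,\dots,b(\zeta_1)\ell_r$. Define a holomorphic function $v:\mathbb D\to\mathcal M^*$ by
$$v(\zeta)y=\tau\det\big[\xi_i(y),\ \xi_i(b(\zeta)\ell_1),\ \dots,\ \xi_i(b(\zeta)\ell_r)\big]_{i=0}^r ,$$
with $\tau>0$ so small that $\|v\|\le1$. Since $b$ has rank at most $r$, we have $vb=0$.

Write $m^*$ for the functional $\langle\cdot,m\rangle$, and introduce the holomorphic scalar functions
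$$\kappa=m^*cn,\qquad\theta=vcn,\qquad\phi=v(m-cn),\qquad h=\phi^2/20 .$$
Here $|\theta|\le1$ and $|\phi|\le2$. By (10), $\phi(\zeta_0)=0$ and $\phi(\zeta_1)\ne0$. Now define the functions
$$\nu=-\bar\phi/4,\qquad \mu=\frac{1-\nu\theta}{1+h},\qquad \rho=\mu m^*+\nu v ,$$
which are not holomorphic.

We check that $\|\rho\|\le1$. Put $\rho_0=m^*+\nu(v-\theta m^*)$. Since $(v-\theta m^*)m=\phi$ and $\|v-\theta m^*\|\le2$,
$$\|\rho_0\|^2\le1+2\operatorname{Re}(\nu\phi)+4|\nu|^2=1-\tfrac14|\phi|^2 .$$
Hence $\|\rho_0\|\le1-|\phi|^2/8$. On the other hand, $|\nu\theta|\le1/2$ and $|h|\le1/5$, so
$$\|\rho-\rho_0\|=\frac{|1-\nu\theta|\,|h|}{|1+h|}\le\tfrac3{32}|\phi|^2\le\tfrac18|\phi|^2 .$$

Thus $e(\zeta)=n\rho(\zeta)$ is a contraction from $\mathcal M$ to $\mathcal N$. We have $\mu\ne0$ and
$$\rho b=\mu\,m^*b,\qquad 1-\rho cn=\mu(1+h-\kappa).$$
The last expression does not vanish, because $|\rho cn|<1$. The factor $\mu$ cancels in
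$$w:=e(I-ce)^{-1}b=\frac{n\,\rho b}{1-\rho cn}=\frac{n\,m^*b}{1+h-\kappa},\tag{11}$$
so $w$ is holomorphic. The function $s=s_0+aw=\Phi(\zeta,e(\zeta))$ is therefore holomorphic. Its values are contractions by (4), and it solves the FMI by Proposition 2.

Suppose that $s$ solves the AIP, with parameter $\varepsilon\in B(\mathcal M,\mathcal N)$. Since $a$ is injective on $O$, we get $w=\varepsilon(I-c\varepsilon)^{-1}b$ in $\mathbb D$, and hence
$$w=\varepsilon\,(b+cw).\tag{12}$$
By (10) there is $\ell\in L$ with $b(\zeta_0)\ell=m-c(\zeta_0)n$. Put $\beta=m^*b\ell$. Then $\beta(\zeta_0)=1-\kappa(\zeta_0)\ne0$.

Since $h(\zeta_0)=0$, formula (11) gives $w(\zeta_0)\ell=n$, and then (12) gives $\varepsilon(\zeta_0)m=n$. By the maximum principle $\langle\varepsilon(\zeta)m,n\rangle\equiv1$, so $\varepsilon(\zeta)^*n=m$ for all $\zeta$. Applying (12) to $\ell$ and taking the inner product with $n$, we obtain
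$$\frac{\beta}{1+h-\kappa}=\beta+\frac{\kappa\beta}{1+h-\kappa},$$
that is, $\beta h\equiv0$. This is impossible, since $\beta(\zeta_0)\ne0$ and $h(\zeta_1)\ne0$. ∎

REMARK. The data of Theorem 2 satisfy (b), and the two cases of its proof have $\dim L'=1$ and $\dim L=1$ respectively. So neither dimension assumption in Theorem 3 can be dropped. For infinite-dimensional coefficient spaces, Theorems 1 and 2 give the exact condition on spectral sets; we do not claim a criterion for an individual set of data.
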